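\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\sL}{\mathsf L}

\title{\textsc{On the Wiener Chaos Expansion of the Signature\\ for Every Hurst Parameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Wiener chaos expansion of the signature of fractional Brownian motion (fBm) can be renormalised for every Hurst parameter $H$, including the range $H\le 1/4$ in which no canonical signature exists. After a deterministic drift is subtracted, all chaos kernels of the usual approximations converge. The limits are explicit, do not depend on the approximation, and decay factorially. The same holds for a general class of Gaussian processes. For fBm, the limiting expectation is the meromorphic continuation in $H$ of the expected signature computed by Cass and Ferrucci for $H>1/4$. Its poles are exactly $1/4,1/6,1/8,\ldots$, and each of them calls for one more counterterm. In unitary representations it is a matrix element of a self-adjoint semigroup. This extends Fawcett's exponential formula and gives exact asymptotics for the Fourier coefficients of Wong--Zakai approximations on compact simple Lie groups.
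\end{abstract}

\section*{Introduction}

The signature of a smooth path $X$ in $\R^d$,
\[
S(X)_{st}=\sum_{n=0}^\infty\int_{s<u_1<\dots<u_n<t}\dot X_{u_1}\otimes\cdots\otimes\dot X_{u_n}\,\dif u\ \in T(\!(\R^d)\!),
\]
solves the equation $\partial_tS_{st}=S_{st}\dot X_t$. Every other linear equation driven by $X$ is solved by substituting matrices for the basis vectors $e_1,\dots,e_d$. When $X$ is random, the expected signature therefore encodes the means of all these solutions. It determines the law of the signature if its radius of convergence is infinite \cite{CL}.

For Brownian motion the expected signature is $\exp(\frac{t-s}2\sum_ie_i^2)$ \cite{Faw}. For fBm with Hurst parameter $H>1/2$, Baudoin and Coutin \cite{BC} wrote it as a sum over pairings. Cass and Ferrucci \cite{CF} reached $H>1/4$ and computed the whole Wiener chaos expansion; see \cite{HP,Hub} for later work. One of their coefficients is
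\[
\E S(X)^{1221}_{01}=\frac{2H-1}{8(4H-1)},
\]
and its pole marks the end of the theory. Among the problems raised at the close of \cite{CF} are the behaviour of individual coordinates for $H\le1/4$, conditional versions of the formula, and an exponential form for it.

For $H\le1/4$ the L\'evy area of the approximations diverges \cite{CQ}, and after rescaling it becomes an independent Brownian motion \cite{Unt}. Hairer \cite{Hai} showed that if the noise is mollified at scale $\eps$ and multiplied by $\eps^{1/4-H}$ (by a logarithmic factor if $H=1/4$), solutions converge to a diffusion along the Lie brackets. The fBm is absent from that limit. Rough paths above fBm can be built by other means \cite{NT,Xu}, but Chevyrev and Ferrucci \cite{ChF} proved that no square-integrable one is local. As explained in \cite{Hai}, what diverges is a variance, and the usual counterterms can only remove divergent expectations.

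We show that this divergence can nevertheless be removed by a counterterm. Two things must change. The counterterm is allowed to be a general tensor, and not only a Lie element as in \cite{BCFP}. Convergence is required of the chaos kernels, and not of the random variables. For fBm mollified at scale $\eps$, with $1/(2H)\notin\mathbb N$, the renormalised equation is
\begin{equation}\label{eq:intro}
\partial_tS^\eps_{st}=S^\eps_{st}\Big(\dot X^\eps_t-\sum_{2\le k<1/(2H)}\eps^{2kH-1}K_k\Big),\qquad K_k\in(\R^d)^{\otimes2k}.
\end{equation}
The noise is not rescaled. The first counterterm is the generator of Hairer's diffusion, and the others form a hierarchy that grows without bound as $H\downarrow0$. We prove that all chaos kernels of $S^\eps$ converge, with bounds strong enough to sum over all levels. In particular $\E S^\eps_{st}$ converges to a series $F_{st}$ whose level $2k$ is
\begin{equation}\label{eq:ML}
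F_{k;st}=\frac{(t-s)^{2kH}}{\Gamma(1+2kH)}\sum_{\substack{n\ge1,\ k_i\ge1\\ k_1+\dots+k_n=k}}\Gamma(2k_1H-1)\Sigma_{k_1}\cdots\Gamma(2k_nH-1)\Sigma_{k_n},\qquad k\ge1.
\end{equation}
The tensors $\Sigma_k$ are given recursively by integrals that converge absolutely for all $H>0$. This one formula gives the expected signatures of \cite{Faw,BC,CF} and continues them past $1/4$. For $H\le1/4$ the limit of $S^\eps$ is a generalised Wiener functional. It is not a random variable or a rough path, but its conditional expectations given finitely many observations are genuine random variables.

The starting point is the key step of \cite{CF}. There, one variable of a pair of consecutive nodes is integrated out, which replaces the non-integrable weight $(v-u)^{2H-2}$ by $(v-u)^{2H-1}$. We do the same to every group of consecutive nodes that are paired among themselves. The main difficulty is to control what is left. There are factorially many pairings, and their integrals come arbitrarily close to diverging as $H\downarrow0$. Proposition \ref{prop:key} shows that the sum of all of them grows only geometrically. Its proof matches the endpoints of the pairs with the gaps between nodes, in such a way that the gain cancels the number of pairings exactly.

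Some of the tools come from mathematical physics. The resummation in Lemma \ref{lem:resum} is Dyson's \cite{Dys}, and is classical for linear equations with Gaussian coefficients \cite{Fri}; for connected chord diagrams in such equations see \cite{MY}. Assigning a dyadic scale to each pair is standard in multiscale analysis \cite{Riv}. The first orders of related series have been computed for Wilson lines \cite{BGT}. Theorem \ref{thm:exp} below removes the ultraviolet cutoff from a spin--boson Hamiltonian with arbitrary non-commuting couplings. The closest results of this kind that we know are those of Lampart \cite{Lam} on subcritical polaron models and of \cite{HLV} on normal and $2$-nilpotent couplings.

Section \ref{sec:back} fixes the class of processes and the notation for diagrams. The main result and its consequences are stated in Section \ref{sec:main}, and proved in Sections \ref{sec:proof} and \ref{sec:cons}. After some concluding remarks, Appendix \ref{app} compares \eqref{eq:ML} with \cite{CF} at level $4$.

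\section{Background on Gaussian processes and diagrams}\label{sec:back}

We write the product of $T(\!(\R^d)\!)$ by juxtaposition and $a^w$ for the coordinate of $a$ on the word $w$. The norm $|a|=\sum_w|a^w|$ is submultiplicative. Given square matrices $A_1,\dots,A_d$, we set $A(a)=\sum_wa^wA_{w_1}\cdots A_{w_n}$ whenever this series converges. Increments are denoted $X_{st}=X_t-X_s$, and $\Delta^n[s,t]=\{s<u_1<\dots<u_n<t\}$.

Unless stated otherwise,
\begin{equation}\label{eq:H}
0<H<\tfrac12\qquad\text{and}\qquad \tfrac1{2H}\notin\mathbb N.
\end{equation}
The excluded values are recovered in Remark \ref{rem:crit}.

\begin{defn}[Kernels]
A \emph{kernel} is a measurable function $C\colon\{(u,v)\in\R^2:u<v\}\to\R^d\otimes\R^d$ such that $|C(u,v)|\le M(v-u)^{2H-2}$ for some $M$. An \emph{approximation} of $C$ is a family of bounded kernels $C^\eps$, with a common constant $M$, which converges to $C$ almost everywhere as $\eps\to0$.
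\end{defn}

We consider continuous centred Gaussian processes $X\colon\R\to\R^d$ for which there is a kernel $C$ with
\begin{equation}\label{eq:class}
\E|X_{st}|^2\le M(t-s)^{2H},\qquad \E[X_{st}\otimes X_{s't'}]=\int_s^t\!\int_{s'}^{t'}C(u,v)\,\dif v\,\dif u\qquad(s<t<s'<t').
\end{equation}
The components need not be independent or identically distributed. The processes of \cite{CF}, extended by constants outside $[0,T]$, satisfy \eqref{eq:class} after lowering $H$ if necessary. Two-sided fBm satisfies it with
\begin{equation}\label{eq:fbm}
C(u,v)=H(2H-1)(v-u)^{2H-2}\sum_ie_i\otimes e_i.
\end{equation}
We let $X^\eps$ be either the piecewise linear interpolation of $X$ on $\eps\mathbb Z$, or the mollification $\eps^{-1}\rho(\cdot/\eps)*X$, where $\rho$ is a smooth probability density supported in $[-1,1]$.

\begin{lem}
The kernels $C^\eps(u,v)=\E[\dot X^\eps_u\otimes\dot X^\eps_v]$ form an approximation of $C$.
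\end{lem}
\begin{proof}
In both cases $\dot X^\eps_u=\int\phi_u\,\dif X$, where $\phi_u$ is a probability density supported in $[u-\eps,u+\eps]$ whose total variation is $O(\eps^{-1})$. Hence $\|\dot X^\eps_u\|_{L^2}=O(\eps^{H-1})$. This shows that $C^\eps$ is bounded, and gives the required estimate when $v-u\le3\eps$. If $v-u>3\eps$, then $C^\eps(u,v)$ is the average of $C$ against $\phi_u\otimes\phi_v$. This gives the estimate in the remaining case, and convergence at Lebesgue points of $C$.
\end{proof}

\begin{defn}[Diagrams]
A \emph{diagram} is a partition of the \emph{nodes} $1,\dots,n$, with $n\ge0$, into pairs, called \emph{arcs}, and \emph{single} nodes. The two nodes of an arc are its \emph{endpoints}. The $n+1$ spaces before, between and after the nodes are the \emph{gaps}.

A \emph{block} is a non-empty set of consecutive nodes which is a union of arcs. A diagram is \emph{reduced} if it has no block. The arcs $\{i,j\}$ and $\{i',j'\}$ \emph{cross} if $i<i'<j<j'$. A non-empty diagram without single nodes is \emph{connected} if any two of its arcs are linked by a chain of crossings.

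We denote by $\cP_m$ the set of diagrams with $m$ single nodes, by $\cR_m\subset\cP_m$ the reduced ones, and by $\cC$ the connected diagrams.
\end{defn}

For example, $\{\{1,3\},\{2\}\}$ is reduced, $\{\{1,3\},\{2,4\}\}$ is connected, and $\{\{1,4\},\{2,3\}\}$ is neither. The only block of a connected diagram is the set of all its nodes. The only element of $\cR_0$ is the empty diagram.

Fix a kernel $C$ and \emph{gap weights} $G_{uv}\in T(\!(\R^d)\!)$, $u\le v$, which vanish at odd levels. Let $P\in\cP_m$ have $n$ nodes, let $s\le r_1\le\dots\le r_m\le t$, and let $b_1,\dots,b_m$ be tensors. We define
\begin{equation}\label{eq:P}
P_{st}[G](r;b)=\sum_\alpha\int\prod_{\{i<j\}\in P}C^{\alpha_i\alpha_j}(u_i,u_j)\ G_{su_1}a_1G_{u_1u_2}a_2\cdots a_nG_{u_nt}\ \dif u.
\end{equation}
If $i$ is the $l$th single node, then $u_i=r_l$ is fixed and $a_i=b_l$. If $i$ is an endpoint, then $a_i=e_{\alpha_i}$, the letter $\alpha_i$ is summed, and $u_i$ is integrated subject to $s\le u_1\le\dots\le u_n\le t$. For $P\in\cC$ we define $P^\circ[G](u,v)$ in the same way, except that $u_1=u$ and $u_n=v$ are fixed and the two outer gap weights are omitted.

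A term has \emph{order} $k$ if the arcs and the gap weights together contribute $2k$ letters to it. A subscript $k$ denotes the part of order $k$. In the absence of single nodes this is simply level $2k$. Only finitely many diagrams contribute to each order.

Now let $K(t)$ be a bounded deterministic function with values in finitely many positive even levels. Let $S$ and $G$ solve
\[
\partial_tS_{st}=S_{st}\big(\dot X^\eps_t-K(t)\big),\qquad \partial_tG_{st}=-G_{st}K(t),\qquad S_{ss}=G_{ss}=1.
\]
Variation of constants gives $S_{st}=\sum_n\int_{\Delta^n[s,t]}G_{su_1}\dot X^\eps_{u_1}G_{u_1u_2}\cdots\dot X^\eps_{u_n}G_{u_nt}\,\dif u$. By Wick's formula, using the kernel $C^\eps$ on the right,
\begin{equation}\label{eq:wick}
\E\big[S_{sr_1}b_1S_{r_1r_2}\cdots b_mS_{r_mt}\big]=\sum_{P\in\cP_m}P_{st}[G](r;b).
\end{equation}
A product of Gaussian variables is the sum, over partial pairings, of the covariances of the pairs times the Wick product ${:}\cdots{:}$ of the unpaired variables. The projection of $S_{st}$ onto the $m$th Wiener chaos is therefore
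\begin{equation}\label{eq:chaos}
\sum_{\gamma_1,\dots,\gamma_m}\int_{\Delta^m[s,t]}\E\big[S_{sr_1}e_{\gamma_1}S_{r_1r_2}\cdots e_{\gamma_m}S_{r_mt}\big]\ {:}\dot X^{\eps,\gamma_1}_{r_1}\cdots\dot X^{\eps,\gamma_m}_{r_m}{:}\ \dif r.
\end{equation}
Thus the expectations \eqref{eq:wick} contain all the chaos kernels. We will only use them through the right-hand side of \eqref{eq:wick}, which makes sense for any bounded kernel, whether or not it is a covariance.

\section{The main result and its consequences}\label{sec:main}

\begin{defn}[$\sigma$, $\kappa$ and $F$]\label{def:F}
Given a kernel $C$, set
\begin{align}
\sigma(u,v)&=\sum_{P\in\cC}P^\circ[F](u,v),\label{eq:sigma}\\
\kappa_k(u,v)&=\begin{cases}\phantom{-}\int_u^v\sigma_k(w,v)\,\dif w&\text{if }2kH>1,\\[2pt] -\int_{-\infty}^u\sigma_k(w,v)\,\dif w&\text{if }2kH<1,\end{cases}\qquad \kappa=\sum_{k\ge1}\kappa_k,\label{eq:kappa}\\
F_{st}&=1+\sum_{n\ge1}\int_{\Delta^n[s,t]}\kappa(s,v_1)\kappa(v_1,v_2)\cdots\kappa(v_{n-1},v_n)\,\dif v.\label{eq:F}
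\end{align}
We write $\sigma^\eps,\kappa^\eps,F^\eps$ for the same objects built from $C^\eps$.
\end{defn}

This is a recursion, since $\sigma_k$ only involves $F_l$ with $l<k$. For fBm, $\kappa_1(u,v)=H(v-u)^{2H-1}\sum_ie_i^2$ is the weight given to a consecutive pair in \cite{CF}.

\begin{thm}[Renormalised Wiener chaos expansion]\label{thm:main}
All integrals in Definition \ref{def:F} converge absolutely. Let
\begin{equation}\label{eq:K}
K^\eps(v)=\sum_{1\le k<1/(2H)}\int_{-\infty}^v\sigma^\eps_k(u,v)\,\dif u,
\end{equation}
and let $S^\eps$ solve $\partial_tS^\eps_{st}=S^\eps_{st}(\dot X^\eps_t-K^\eps(t))$ with $S^\eps_{ss}=1$. For $m\ge0$, $s\le r_1\le\dots\le r_m\le t$ and $|b_1|,\dots,|b_m|\le1$, set
\[
f^\eps_{st}(r;b)=\E\big[S^\eps_{sr_1}b_1\cdots b_mS^\eps_{r_mt}\big],\qquad f_{st}(r;b)=\sum_{P\in\cR_m}P_{st}[F](r;b).
\]
The integrals defining $f$ converge absolutely, and $f^\eps_k\to f_k$ as $\eps\to0$ for every $k$. There is a constant $B=B(H,M)$ such that, for all $k,m$ and $\eps$,
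\begin{equation}\label{eq:bound}
|f^\eps_{k;st}(r;b)|,\ |f_{k;st}(r;b)|\le\frac{B^{k+m}(t-s)^{2kH}}{\Gamma(1+2kH)}.
\end{equation}
In particular $\E S^\eps_{st}\to F_{st}$, and every chaos kernel of $S^\eps_{st}$ converges pointwise and boundedly to a limit that depends only on $C$. The theorem holds for any approximation of any kernel if $f^\eps$ is defined by the right-hand side of \eqref{eq:wick}.
\end{thm}

By \eqref{eq:bound}, the convergence persists when arbitrary matrices are substituted and all orders are summed.

\begin{rem}[The exceptional values of $H$]\label{rem:crit}
Let $H=1/(2k)$ and fix $T$. Multiplying $C$ and $C^\eps$ by $\mathbf 1_{v-u\le T}$ does not change \eqref{eq:wick} when $t-s\le T$. The truncated functions are kernels for every exponent $H'<H$. Choose $H'$ slightly smaller than $H$ and compute \eqref{eq:K} from them. Theorem \ref{thm:main}, with $H'$ in \eqref{eq:bound}, then holds on intervals of length at most $T$, and so does the corollary below. In particular $H=1/4$ is covered.
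\end{rem}

\begin{cor}[Conditional expectations]\label{cor:cond}
Let $X$ be fBm and let $A_1,\dots,A_d$ be any square matrices. Let $U^\eps_{st}=A(S^\eps_{st})$, which solves
\[
\partial_tU^\eps_{st}=U^\eps_{st}\Big(\sum_iA_i\dot X^{\eps,i}_t-A(K^\eps(t))\Big).
\]
For every finite set of times $\mathcal T$, the conditional expectation $\E[U^\eps_{st}\mid X_r,\,r\in\mathcal T]$ converges in $L^p$ for all $p<\infty$. The limits do not depend on the approximation and form a martingale indexed by $\mathcal T$.
\end{cor}

The next result identifies the limit and the counterterms for fBm.

\begin{thm}[The expected signature of fBm for every $H$]\label{thm:fbm}
Let $X$ be fBm with $d\ge2$.
\begin{enumerate}
\item[(i)] $F$ is given by \eqref{eq:ML}, with $\Sigma_k=\sigma_k(0,1)$.
\item[(ii)] Each $F_k$ extends to a meromorphic function of $H$ on $\{\operatorname{Re}H>0\}$. For $1/4<H<1$ it equals level $2k$ of the expected signature. Its poles lie in $\{1/(2j):2\le j\le k\}$, and $1/(2k)$ is a pole for every $k\ge2$.
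\item[(iii)] For mollifications, $K^\eps=\sum_{2\le k<1/(2H)}\eps^{2kH-1}K_k$ with constant tensors $K_k$, none of which vanishes. If $H<1/4$ and $V(x)$ is the variance of one component of $X^\eps_{0x}$ at $\eps=1$, then
\[
K_2=\frac14\int_0^\infty V'(x)^2\,\dif x\ \sum_{i<j}[e_i,e_j]^2.
\]
\item[(iv)] For mollifications, let $\widetilde K^\eps$ be any other constant counterterm, with no scalar part, for which the expectation converges at every level. Then $K^\eps-\widetilde K^\eps$ converges at every level. If the limiting expectation vanishes at odd levels and its level $n$ is proportional to $(t-s)^{nH}$, then it equals $F$.
\end{enumerate}
\end{thm}

So $F$ is the only even and self-similar renormalisation of the expected signature by a constant drift.

\begin{expl}[Words with distinct pairs]
Let $w=\alpha_1\alpha_1\ldots\alpha_k\alpha_k$ with distinct letters, as in the question of \cite{CF}. The only subwords of consecutive letters of $w$ on which $\sigma^\eps$ is non-zero are the $\alpha_i\alpha_i$. For mollified fBm the counterterm has no level $2$, so it does not affect this coordinate. Hence all chaos kernels of $S(X^\eps)^w$ converge without renormalisation, and
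\[
\E S(X^\eps)^w_{st}\longrightarrow\Big(\frac{\Gamma(1+2H)}2\Big)^k\frac{(t-s)^{2kH}}{\Gamma(1+2kH)}.
\]
The Gamma factor in \eqref{eq:bound} is thus attained when $d\ge k$.
\end{expl}

\begin{expl}[Hairer's scaling]
Let $H<1/4$ and $\lambda=\eps^{1/4-H}$, and take mollified fBm. Put $b^\eps=\sum_k\lambda^{2k}\eps^{2kH-1}K_k$, which converges to $K_2$. Adding the counterterm back by variation of constants gives
\[
\E S(\lambda X^\eps)_{st}=\sum_{m,k}\lambda^{2k}\int_{\Delta^m[s,t]}f^\eps_{k;st}(r;b^\eps,\dots,b^\eps)\,\dif r\longrightarrow\exp\big((t-s)K_2\big),
\]
by \eqref{eq:bound}. This is the mean of the diffusion found in \cite{Hai}. That limit retains the first counterterm only, while Theorem \ref{thm:main} describes what remains at full noise strength.
\end{expl}

We turn to the exponential formula. Let $A_1,\dots,A_d$ be anti-Hermitian $N\times N$ matrices, so that $A(F)$ is the characteristic function of \cite{CL} when $H>1/4$. Let $\mathfrak F$ be the symmetric Fock space over $L^2(\R_+,\dif\omega;\mathbb C^d)$. Denote its vacuum by $\Omega$, the creation and annihilation operators of the $j$th component by $a_j^*$ and $a_j$, and the second quantisation of multiplication by $\omega$ by $\sL_0$. Set
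\[
\eta_\eps(\omega)^2=\frac{H(1-2H)}{\Gamma(2-2H)}\,\omega^{1-2H}\mathbf 1_{\omega\le1/\eps},\qquad C^\eps(u,v)=-\int_0^\infty\eta_\eps(\omega)^2e^{-\omega(v-u)}\dif\omega\ \sum_ie_i\otimes e_i,
\]
with $\eta_\eps\ge0$. This is an approximation of \eqref{eq:fbm}. Let $K^\eps$ be its counterterm, which is constant in time, and define on $\mathbb C^N\otimes\mathfrak F$
\[
\sL^\eps=\sL_0-\sum_j\mathrm iA_j\otimes\big(a_j(\eta_\eps)+a_j^*(\eta_\eps)\big)+A(K^\eps).
\]

\begin{thm}[Exponential formula]\label{thm:exp}
The operators $\sL^\eps$ are self-adjoint and bounded below uniformly in $\eps$. There is a self-adjoint operator $\sL$, bounded below, such that $e^{-t\sL^\eps}\to e^{-t\sL}$ strongly for all $t\ge0$. With $J\xi=\xi\otimes\Omega$,
\[
A(F_{0t})=J^*e^{-t\sL}J.
\]
In particular $A(F_{0t})$ is positive definite, and is the Laplace transform of a positive matrix-valued measure.
\end{thm}

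The positivity is in line with the reflection positivity of fBm for $H\le1/2$ \cite{JNO}. It yields a statement about the Wong--Zakai approximations themselves, with no counterterm in the equation.

\begin{cor}[Exact asymptotics on compact groups]\label{cor:group}
Let $H<1/4$. Let $E_1,\dots,E_d$ be an orthonormal basis, for an invariant inner product, of the Lie algebra of a compact connected simple Lie group. Let $Y^\eps$ solve $\dot Y^\eps=Y^\eps\sum_iE_i\dot X^{\eps,i}$ with $Y^\eps_0=1$, where $X^\eps$ is mollified fBm. For every non-trivial irreducible unitary representation $\pi$ and every $t>0$,
\[
\E\,\pi(Y^\eps_t)=\exp\Big(t\sum_{2\le k<1/(2H)}\lambda_k\eps^{2kH-1}\Big)\big(Z_t+o(1)\big)\,\mathrm{Id}.
\]
The $\lambda_k$ are real, $\lambda_2<0$, and $Z_t>0$ does not depend on the mollifier.
\end{cor}

This is a non-commutative analogue of mod-Gaussian convergence \cite{JKN}.

\begin{rem}[What the limit is not]
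Since $K_2$ is not a Lie element, $S^\eps$ does not satisfy the shuffle relations when $H<1/4$. The counterterm in \eqref{eq:intro} also leaves level $2$ untouched, so the L\'evy area still diverges in $L^2$. Appendix \ref{app} shows that $F$ can even assign it a negative variance. There is thus no conflict with \cite{CQ,ChF}.
\end{rem}

\section{Proof of the main result}\label{sec:proof}

For $P\in\cP_m$, let $|P|_{st}(r)$ be the integral of $\prod_{\{i<j\}\in P}(u_j-u_i)^{2H-2}$ over the same variables as in \eqref{eq:P}. For $P\in\cC$, define $|P|^\circ(u,v)$ similarly. Write $\cR^k_m$ and $\cC^k$ for the diagrams with $k$ arcs. The following estimate is the core of the paper. It holds for all $0<H<1/2$.

\begin{prop}[Sum of all reduced diagrams]\label{prop:key}
There is a constant $c=c(H)\ge1$ such that, for all $k,m\ge0$, $s\le r_1\le\dots\le r_m\le t$ and $z>0$,
\[
\sum_{P\in\cR^k_m}|P|_{st}(r)\le c^{2k+m}z^{-2kH}e^{z(t-s)}.
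\]
\end{prop}

\begin{proof}
The left-hand side is homogeneous of degree $2kH$ in time, so we may take $z=1$.

\emph{Step 1: energies.} For $x>0$, choosing $\omega\in2^{\mathbb Z}$ with $1\le\omega x<2$ shows that
\[
x^{2H-2}\le e^2\sum_{\omega\in2^{\mathbb Z}}\omega^{2-2H}e^{-\omega x}.
\]
Apply this to each arc. We obtain a sum over \emph{labelled} diagrams, in which each arc carries an \emph{energy} $\omega\in2^{\mathbb Z}$. For a gap $g$, let $x_g$ be its length and $E_g$ the total energy of the arcs passing over it. Since $\sum_gx_g=t-s$, a labelled diagram contributes at most
\begin{equation}\label{eq:lab}
e^{t-s}e^{2k}\prod_{\text{arcs}}\omega^{2-2H}\int\prod_ge^{-(1+E_g)x_g}\,\dif u.
\end{equation}
Let $i$ be an endpoint. Denote the energy of its arc by $\omega_i$, and call the gap next to $i$ and under its arc the \emph{inner gap} of $i$. Let $N_i\ge1$ be the number of arcs of energy $\omega_i$ passing over the inner gap. The single nodes cut the diagram into $m+1$ \emph{segments}. A segment with $q$ endpoints has $q+1$ gaps.

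\emph{Step 2: a matching.} We claim that there is an injection $i\mapsto g(i)$ from endpoints to gaps, such that $g(i)$ lies in the segment of $i$ and
\begin{equation}\label{eq:match}
E_{g(i)}\ge\tfrac12N_i\omega_i.
\end{equation}
Fix a segment and $\Lambda>0$. Call a gap \emph{high} if $E_g\ge\Lambda$, and an endpoint \emph{high} if $N_i\omega_i\ge2\Lambda$. It suffices to show that the segment has at least as many high gaps as high endpoints, for every $\Lambda$. Indeed, we can then list its gaps by decreasing $E_g$ and its endpoints by decreasing $N_i\omega_i$, and match them in that order.

The inner gap of a high endpoint is high. It is therefore enough to consider a maximal run of $p$ consecutive high gaps of the segment, and to show that at most $p$ high endpoints are adjacent to it. If the run contains the first or last gap of the segment, at most $p$ endpoints are adjacent to it at all. Otherwise the adjacent endpoints form a set $I$ of $p+1$ consecutive nodes. This set is flanked by a gap $g_-$ on the left and a gap $g_+$ on the right, neither of which is high.

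Since the diagram is reduced, $I$ is not a block. Some arc therefore joins a node of $I$ to a node outside $I$. This arc passes over $g_-$ or $g_+$, so its energy $\omega$ is less than $\Lambda$. Let $i$ be the leftmost node of $I$ with $\omega_i=\omega$, and let $N$ be the number of arcs of energy $\omega$ passing over $g_-$. No such arc begins or ends between $g_-$ and $i$, so $N_i\le N+1$. Hence
\[
N_i\omega_i\le N\omega+\omega\le E_{g_-}+\omega<2\Lambda.
\]
Thus $i$ is not high, and the claim is proved.

\emph{Step 3: integration.} The total length of a segment is fixed. If it has $q$ endpoints, any $q$ of its gap lengths can serve as integration variables, with unit Jacobian. Use the gaps $g(i)$, and bound the exponential of the remaining gap by $1$. By \eqref{eq:match}, the integral in \eqref{eq:lab} is at most $\prod_i(1+N_i\omega_i/2)^{-1}$. For $N\ge1$ we have
\[
1+\tfrac12N\omega\ge\tfrac12\sqrt N\max(\omega,\sqrt\omega).
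\]
With $\theta(\omega)=\min(\omega^{-H},\omega^{1/2-H})$, the contribution \eqref{eq:lab} is therefore at most
\begin{equation}\label{eq:lab2}
e^{t-s}(2e)^{2k}\prod_{\text{endpoints }i}N_i^{-1/2}\,\theta(\omega_i).
\end{equation}

\emph{Step 4: counting.} The \emph{type} of a labelled diagram records whether each node is single, a left endpoint or a right endpoint, together with the energy of each endpoint. The type determines all the $N_i$. To recover the diagram, read the type from left to right, and choose at each right endpoint $i$ which of the $N_i$ open arcs of energy $\omega_i$ to close. So at most $\prod_{i\text{ right}}N_i$ diagrams have a given type.

For each energy, the number of open arcs starts and ends at $0$. It therefore passes from $N-1$ to $N$ as often as from $N$ to $N-1$. Consequently
\[
\prod_{i\text{ right}}N_i=\prod_{i\text{ left}}N_i=\prod_{\text{endpoints }i}N_i^{1/2},
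\]
which cancels the corresponding factor in \eqref{eq:lab2}. Finally, $\Theta=\sum_{\omega\in2^{\mathbb Z}}\theta(\omega)$ is finite because $0<H<1/2$. The sum of $\prod_i\theta(\omega_i)$ over all types on $2k+m$ nodes is at most $(1+2\Theta)^{2k+m}$. The proposition follows with $c=2e(1+2\Theta)$.
\end{proof}

\begin{cor}[Sum of all connected diagrams]\label{cor:conn}
There is a constant $c_1=c_1(H)$ such that
\[
\sum_{P\in\cC^k}|P|^\circ(u,v)\le c_1^k(v-u)^{2kH-2}.
\]
\end{cor}
\begin{proof}
By homogeneity the sum equals $\gamma_k(v-u)^{2kH-2}$ for some $\gamma_k\in[0,\infty]$. Inserting a single node into an internal gap of a connected diagram gives a reduced diagram, and different choices give different diagrams. Proposition \ref{prop:key}, with $[s,t]=[0,1]$ and $r_1=1/2$, therefore yields
\[
\gamma_k\int_{0<u<1/2<v<1}(v-u)^{2kH-2}\,\dif u\,\dif v\le e\,c^{2k+1}.
\]
Restricting to $u<1/4$ and $v>3/4$ shows that the integral is at least $2^{-k}/16$.
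\end{proof}

We can now solve the recursion of Definition \ref{def:F}.

\begin{lem}[Geometric bounds]\label{lem:geo}
The integrals in Definition \ref{def:F} converge absolutely, and there is $B_0=B_0(H,M)\ge1$ such that
\[
|F_{k;st}|\le B_0^k(t-s)^{2kH},\qquad|\sigma_k(u,v)|\le B_0^k(v-u)^{2kH-2}.
\]
If $C^\eps$ is an approximation of $C$, then $F^\eps_{k;st}\to F_{k;st}$ for all $k$ and all $s\le t$.
\end{lem}
\begin{proof}
Let $\delta=\min_{k\ge1}|2kH-1|$, which is positive by \eqref{eq:H}. Define power series $\varphi(x)=\sum_{k\ge0}\varphi_kx^k$ and $\psi(x)=\sum_{k\ge1}\psi_kx^k$ by
\[
\psi=\sum_{j\ge1}(Mc_1x)^j\varphi^{2j-1},\qquad\varphi=\Big(1-\frac{\psi}{2H\delta}\Big)^{-1}.
\]
Their coefficients are non-negative. Both series converge near $x=0$ by the analytic implicit function theorem, so the coefficients grow at most geometrically.

Suppose that $|F_{l;st}|\le\varphi_l(t-s)^{2lH}$ for all $l<k$. A diagram in $\cC^j$ has $2j-1$ internal gaps, each of length at most $v-u$. Corollary \ref{cor:conn} therefore gives
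\[
|\sigma_k(u,v)|\le\psi_k(v-u)^{2kH-2}.
\]
In both cases of \eqref{eq:kappa} it follows that $|\kappa_k(u,v)|\le\delta^{-1}\psi_k(v-u)^{2kH-1}$. With $v_0=s$, integrating each difference over $[0,t-s]$ gives
\[
\int_{\Delta^n[s,t]}\prod_{i=1}^n(v_i-v_{i-1})^{2k_iH-1}\,\dif v\le\prod_{i=1}^n\frac{(t-s)^{2k_iH}}{2H}.
\]
Inserting this into \eqref{eq:F} gives $|F_{k;st}|\le\varphi_k(t-s)^{2kH}$, which completes the induction.

Convergence follows by the same induction, with these majorants as dominating functions. If $F^\eps_l\to F_l$ everywhere for $l<k$, then $\sigma^\eps_k(u,v)\to\sigma_k(u,v)$ for almost every $(u,v)$. Hence, for almost every $v$, we have $\kappa^\eps_k(u,v)\to\kappa_k(u,v)$ for all $u<v$. This gives $F^\eps_{k;st}\to F_{k;st}$ for all $s\le t$.
\end{proof}

It remains to connect the recursion with Wick's formula.

\begin{lem}[Resummation of blocks]\label{lem:resum}
Let the kernel be bounded, let $K$ and $G$ be as in Section \ref{sec:back}, and put $\Phi_{st}=\sum_{P\in\cP_0}P_{st}[G]$. Then
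\begin{align}
\sum_{P\in\cP_m}P_{st}[G](r;b)&=\sum_{P\in\cR_m}P_{st}[\Phi](r;b),\label{eq:resum}\\
\partial_t\Phi_{st}&=\int_s^t\Phi_{su}\sum_{P\in\cC}P^\circ[\Phi](u,t)\,\dif u-\Phi_{st}K(t)\qquad\text{for a.e. }t.\label{eq:dyson}
\end{align}
\end{lem}
\begin{proof}
The union of two overlapping or adjacent blocks is a block. So the maximal blocks of a diagram are disjoint and non-adjacent. Deleting them leaves a reduced diagram: a block of what remains, together with the deleted nodes inside it, would have been a block originally.

Conversely, insert an element of $\cP_0$, possibly empty, into each gap of a reduced diagram. No block of the result contains a node of the reduced diagram, since those nodes would form a block of it. The maximal blocks are therefore the non-empty insertions, and the two operations are mutually inverse. Summing over the insertions in a gap $(u,v)$ produces $\Phi_{uv}$. This proves \eqref{eq:resum}.

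For \eqref{eq:dyson}, differentiate $\Phi_{st}$ in $t$. The derivative of the last gap weight gives $-\Phi_{st}K(t)$. The other terms are diagrams whose last node sits at time $t$. In such a diagram, let $Q$ consist of the arcs linked to the last arc by chains of crossings. Then $Q$ is connected; let $u$ be the time of its first node.

Any other arc crosses no arc of $Q$. Since $Q$ is connected, that arc passes over all nodes of $Q$ or over none. It cannot pass over the last node, so it lies before $u$ or within one internal gap of $Q$. Conversely, any such arcs may be added to any connected $Q$. Summing over them gives $\Phi_{su}Q^\circ[\Phi](u,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: $\E S^\eps=F^\eps$.} For fixed $\eps$, each $\sigma^\eps_k$ is bounded on $\{v-u\le1\}$. Together with Lemma \ref{lem:geo}, this shows that $K^\eps$ is well defined and bounded. In both cases of \eqref{eq:kappa},
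\begin{equation}\label{eq:kK}
\kappa^\eps(v,t)=\int_v^t\sigma^\eps(u,t)\,\dif u-K^\eps(t).
\end{equation}
Let $\Phi=\E S^\eps$, and suppose that $\Phi_l=F^\eps_l$ for $l<k$. Up to order $k$, the sum over $\cC$ in \eqref{eq:dyson} is then $\sigma^\eps(u,t)$. Substitute $\Phi_{su}=1+\int_s^u\partial_v\Phi_{sv}\,\dif v$ in both terms of \eqref{eq:dyson} and use \eqref{eq:kK}. Up to order $k$ we obtain
\[
\partial_t\Phi_{st}=\kappa^\eps(s,t)+\int_s^t\partial_v\Phi_{sv}\,\kappa^\eps(v,t)\,\dif v.
\]
The iteration of this equation terminates at each order, because $\kappa^\eps$ has no level $0$. Integrating the result in $t$ gives \eqref{eq:F}. Hence $\Phi_k=F^\eps_k$.

\emph{Step 2: convergence.} By \eqref{eq:wick}, \eqref{eq:resum} and Step 1,
\begin{equation}\label{eq:feps}
f^\eps_{st}(r;b)=\sum_{P\in\cR_m}P_{st}[F^\eps](r;b),
\end{equation}
where the arcs carry $C^\eps$. At each order the integrands converge almost everywhere, by Lemma \ref{lem:geo}. They are dominated by a constant multiple of the integrand of $|P|_{st}(r)$, which is integrable by Proposition \ref{prop:key}. So $f^\eps_k\to f_k$.

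\emph{Step 3: factorial decay.} For $k=0$ we have $f^\eps_0=b_1\cdots b_m$. Let $k\ge1$ and $\ell=(t-s)/k$. Add $k$ single nodes carrying the tensor $1$, at the times $s+\ell,s+2\ell,\dots,t$. This does not change \eqref{eq:wick}, because $G_{uw}G_{wv}=G_{uv}$. In the resulting version of \eqref{eq:feps} every gap has length at most $\ell$, so a gap weight of order $l$ is bounded by $B_0^l\ell^{2lH}$.

A diagram with $j\le k$ arcs now has $n=2j+m+k\le3k+m$ nodes. There are at most $2^{n+k}$ ways of distributing the remaining order $k-j$ among its gaps. Proposition \ref{prop:key} with $z=1/\ell$ gives
\[
|f^\eps_k|\le\sum_{j=0}^k2^{4k+m}\,B_0^{k-j}\ell^{2(k-j)H}\,M^j\,c^{3k+m}\ell^{2jH}e^k\le B^{k+m}\,\frac{(t-s)^{2kH}}{k^{2kH}}.
\]
By log-convexity, $\Gamma(1+2kH)\le(k!)^{2H}\le k^{2kH}$. This proves \eqref{eq:bound} for $f^\eps$, and the bound for $f$ follows in the limit.
\end{proof}

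\section{Proofs of the consequences}\label{sec:cons}

For fixed $\eps$, substituting matrices commutes with expectations, since $\int_s^t|\dot X^\eps_u|\,\dif u$ has Gaussian tails.

\begin{proof}[Proof of Corollary \ref{cor:cond}]
Let $\xi_1,\dots,\xi_q$ be an orthonormal basis of the Gaussian space spanned by the observations. The functions $h_j(u)=\E[X_u\xi_j]$ are absolutely continuous, by the formula for the covariance of fBm. Their interpolations or mollifications $h^\eps_j(u)=\E[X^\eps_u\xi_j]$ therefore satisfy $\dot h^\eps_j\to\dot h_j$ in $L^1[s,t]$.

For a multi-index $\beta$, let $\mathrm{He}_\beta={:}\xi_{j_1}\cdots\xi_{j_m}{:}$ be the corresponding Hermite polynomial, where $m=|\beta|$. By \eqref{eq:chaos},
\[
\E[U^\eps_{st}\,\mathrm{He}_\beta]=\sum_{\tau\in\mathfrak S_m}\int_{\Delta^m[s,t]}A\Big(f^\eps_{st}\big(r;\dot h^\eps_{j_{\tau(1)}}(r_1),\dots,\dot h^\eps_{j_{\tau(m)}}(r_m)\big)\Big)\,\dif r.
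\]
The $m!$ simplices fill a cube. By Theorem \ref{thm:main}, this coefficient is thus bounded by $D^{m+1}$, with $D$ independent of $\beta$ and of small $\eps$. It converges to the same expression with $f$ and $h_j$.

The conditional expectation equals $\sum_\beta\E[U^\eps_{st}\mathrm{He}_\beta]\,\mathrm{He}_\beta/\beta!$. For $p\ge2$, hypercontractivity gives $\|\mathrm{He}_\beta\|_{L^p}\le p^{|\beta|/2}\sqrt{\beta!}$. The series is therefore dominated in $L^p$ by a summable one, and it converges as $\eps\to0$. The tower property passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
(i) By induction, translation invariance and scaling give $\sigma_k(u,v)=\Sigma_k(v-u)^{2kH-2}$. Both cases of \eqref{eq:kappa} then give
\[
\kappa_k(u,v)=\frac{\Sigma_k}{2kH-1}(v-u)^{2kH-1}.
\]
Dirichlet's integral and the identity $\Gamma(x)/(x-1)=\Gamma(x-1)$ turn \eqref{eq:F} into \eqref{eq:ML}.

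(iii) The kernel $C^\eps$ depends only on $v-u$, and $C^\eps(u,v)=\eps^{2H-2}C^1(u/\eps,v/\eps)$. By induction, $K^\eps_k=\eps^{2kH-1}K_k$ with $K_k$ constant. At $\eps=1$ the scalar kernel is $V''/2$. We have $V'(0)=0$. Since $V''(x)=O(x^{2H-2})$ and $V(x)=O(x^{2H})$, we also have $V'(x)=O(x^{2H-1})$ at infinity. Hence $K_1=\frac12\int_0^\infty V''\sum_ie_i^2=0$.

Next, $K_l$ vanishes on the word $1^{2l}$ made of $2l$ copies of the letter $1$. Otherwise take the least $l$ for which it does not. That coordinate of $\E S^\eps_{st}$ would be
\[
\frac{\E(X^{\eps,1}_{st})^{2l}}{(2l)!}-(t-s)\eps^{2lH-1}K_l^{1^{2l}},
\]
which diverges, contrary to Theorem \ref{thm:main}. So at $\eps=1$ the coordinate of $F^\eps_{0x}$ on $1^{2l}$ is $V(x)^l/(2^ll!)$.

Now consider the word $w=2\,1^{2k-2}\,2$. In $\sigma^w$ the first and last nodes must be paired, and an arc joining them crosses nothing. Only the connected diagram with one arc contributes. For $2\le k<1/(2H)$, integration by parts gives
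\[
K_k^w=\frac1{2^k(k-1)!}\int_0^\infty V''V^{k-1}=-\frac1{2^k(k-2)!}\int_0^\infty(V')^2V^{k-2}<0.
\]
For $k=2$, this diagram contributes $-\frac14\int_0^\infty(V')^2\sum_{i,j}e_ie_je_je_i$. The only other one is the crossing of two arcs, which contributes $\sum_{i,j}e_ie_je_ie_j$ times
\[
\frac14\int_{\R_+^3}V''(x_1+x_2)V''(x_2+x_3)\,\dif x=\frac14\int_0^\infty(V')^2.
\]
Their sum is the stated $K_2$.

(ii) Use \eqref{eq:fbm}, \eqref{eq:sigma} and \eqref{eq:ML} to define $\Sigma_k$ and $F_k$ recursively for complex $H$. Then $\Sigma_k$ is a finite sum of products of coordinates of $F_{l;01}$ with $l<k$, powers of $H(2H-1)$, and integrals of the form
\[
\int\prod_{\{i<j\}\in P}(u_j-u_i)^{2H-2}\prod_gx_g^{2l_gH}\,\dif u,\qquad P\in\cC,\quad l_g\ge0.
\]
All lengths here are at most $1$. For $\operatorname{Re}H\ge H_0$ with $0<H_0<1/2$, the integrand is thus dominated by that of $|P|^\circ(0,1)$ with exponent $H_0$. By Corollary \ref{cor:conn} the integrals are holomorphic on $\{\operatorname{Re}H>0\}$. In this half-plane $\Gamma(2jH-1)$ has only the pole $1/(2j)$. For $j=1$ it cancels, since
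\[
\Gamma(2H-1)\Sigma_1=\tfrac12\Gamma(1+2H)\sum_ie_i^2.
\]
This proves meromorphy and locates the poles.

If $1/4<H<1/2$, then $K^\eps=0$ for mollifications, by (iii). Moreover $S(X^\eps)\to S(X)$ in $L^2$ at each level \cite[Chapter 15]{FV}. So $F=\E S(X)$.

If $H=1/2$, then $\Sigma_k=0$ for $k\ge2$, and \eqref{eq:ML} is Fawcett's formula.

If $H>1/2$, the expected signature is the absolutely convergent sum $\sum_{P\in\cP_0}P_{st}[1]$ for the kernel \eqref{eq:fbm} \cite[Theorem 31]{BC}. Lemma \ref{lem:resum} and Step 1 of the proof of Theorem \ref{thm:main} apply to this sum with $K=0$, and show that it equals \eqref{eq:ML}. In this range we may also compute directly that
\[
F^{2\,1^{2k-2}\,2}_{01}=\frac{H(2H-1)}{2^{k-1}(k-1)!}\int_{0<u<v<1}(v-u)^{2kH-2}\,\dif u\,\dif v=\frac{2H-1}{2^k\,k!\,(2kH-1)}.
\]
The identity continues meromorphically, so $1/(2k)$ is a pole for every $k\ge2$.

(iv) Put $b^\eps=K^\eps-\widetilde K^\eps$. By variation of constants, the expectation with counterterm $\widetilde K^\eps$ is
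\[
\sum_m\int_{\Delta^m[s,t]}f^\eps_{st}(r;b^\eps,\dots,b^\eps)\,\dif r.
\]
Its level $n$ is $(t-s)$ times level $n$ of $b^\eps$, plus terms that involve only lower levels of $b^\eps$. By Theorem \ref{thm:main} and induction on $n$, $b^\eps$ converges to some $b$. Suppose that $b\ne0$, and let $n$ be its lowest level. At level $n$ the limiting expectation differs from $F_{st}$ by a non-zero multiple of $t-s$. The assumptions force $n$ to be even and $nH=1$, which contradicts \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
\emph{Step 1: self-adjointness.} Suppose that a bounded kernel is a function of $v-u$ times $\sum_ie_i\otimes e_i$. Reflecting diagrams in \eqref{eq:sigma} and \eqref{eq:wick} shows, by induction on $k$, that $\sigma^\eps_k$, $K^\eps_k$ and $F^\eps_k$ are invariant under reversal of words. They are real and of even level, so $A(K^\eps)$ is Hermitian.

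Write $\sL^\eps=\sL_0+A(K^\eps)-W$. Both $\eta_\eps$ and $\eta_\eps/\sqrt\omega$ are square-integrable. By the standard bounds on creation and annihilation operators, $W(1+\sL_0)^{-1/2}$ is bounded. The Kato--Rellich theorem shows that $\sL^\eps$ is self-adjoint and bounded below. Moreover $\|We^{-x\sL_0}\|\le c_\eps(1+x^{-1/2})$, so the Duhamel expansion of $e^{-t\sL^\eps}$ in powers of $W$ converges in norm.

\emph{Step 2: matrix elements.} Let $\mathcal D$ be the set of vectors $\xi\otimes a^*(\phi_1)\cdots a^*(\phi_p)\Omega$, with the $\phi_i$ bounded and compactly supported. Its span is dense. For $\Psi,\Psi'\in\mathcal D$, apply Wick's theorem to the Duhamel expansion of $\langle\Psi,e^{-t\sL^\eps}\Psi'\rangle$. The gaps carry $e^{-xA(K^\eps)}$, and there are three kinds of contraction.
\begin{itemize}
\item Two factors $W$ at times $u<v$ give an arc with weight $C^\eps(u,v)$. The sign comes from $\mathrm i^2$.
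\item A factor $W$ contracted with some $\phi_i$ or $\phi_i'$ gives a single node. Its weight is bounded uniformly in the times and in $\eps$, and is independent of $\eps$ once $\eps$ is small.
\item A pair $\phi_i,\phi'_j$ gives the bounded scalar $\langle\phi_i,e^{-t\omega}\phi'_j\rangle$.
\end{itemize}
For fixed $\eps$ the sum over diagrams converges absolutely, since $C^\eps$ is bounded. The matrix element is therefore a finite sum, over $m\le p+p'$, of integrals over $\Delta^m[0,t]$ of entries of $A(f^\eps_{0t}(r;e_{\gamma_1},\dots,e_{\gamma_m}))$ against bounded functions. In particular
\[
J^*e^{-t\sL^\eps}J=A(F^\eps_{0t}).
\]
By \eqref{eq:bound} and the inequality $y^a\le\Gamma(1+a)e^y$, there is a constant $\lambda$, independent of $\eps$ and $\Psi$, such that
\[
\langle\Psi,e^{-t\sL^\eps}\Psi\rangle\le c_\Psi(1+t)^{2p}e^{\lambda t}\qquad\text{for all }t\ge0.
\]
The spectral measure of each $\Psi\in\mathcal D$ is thus supported in $[-\lambda,\infty)$, and $\sL^\eps\ge-\lambda$. The same expansion shows that $\langle\Psi,e^{-t\sL^\eps}\Psi'\rangle\to\langle\Psi,\Psi'\rangle$ as $t\to0$, uniformly in $\eps$.

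\emph{Step 3: strong convergence.} Expand $\langle\Psi,e^{-t\sL^\eps}e^{-t\sL^{\eps'}}\Psi\rangle$ in the same way, as a sum of diagrams on $[0,2t]$. Add a single node carrying $1$ at time $t$. No block can straddle this node, so the argument for \eqref{eq:resum} gives a sum over reduced diagrams. Their gaps carry $A(F^\eps)$ before time $t$ and $A(F^{\eps'})$ after it.

These gap weights are uniformly bounded by \eqref{eq:bound}, and they converge to $A(F)$. An arc carries $C^\eps$, $C^{\eps'}$ or $C^{\max(\eps,\eps')}$, each of which is dominated by $|C|$ and converges to $C$. The number of single nodes is bounded. Proposition \ref{prop:key}, with $z$ large, therefore provides an integrable majorant that is also summable over the number of arcs. So $\langle e^{-t\sL^\eps}\Psi,e^{-t\sL^{\eps'}}\Psi\rangle$ has a limit as $\eps,\eps'\to0$ jointly, and $e^{-t\sL^\eps}\Psi$ is Cauchy.

By the uniform lower bound, $e^{-t\sL^\eps}$ converges strongly. The limit is a semigroup of self-adjoint operators with norms at most $e^{\lambda t}$, and it is weakly continuous at $0$ by Step 2. It therefore equals $e^{-t\sL}$ for a self-adjoint $\sL\ge-\lambda$. The formula for $A(F_{0t})$ follows from Step 2, and the last assertion from the spectral theorem.
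\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:group}]
Take $A_i=\dif\pi(E_i)$. The tensors $K_k$, $F^\eps$ and $F$ are built from pairings, so they are $O(d)$-invariant. The adjoint action is orthogonal, so their images under $A$ commute with $\pi$. By Schur's lemma they are scalars. Write $A(K_k)=\lambda_k\mathrm{Id}$ and $A(F_{0t})=Z_t\mathrm{Id}$. Then
\[
\pi(Y^\eps_t)=e^{tA(K^\eps)}A(S^\eps_{0t}),
\]
and Theorem \ref{thm:main} gives the asymptotics. The $\lambda_k$ are real by Step 1 of the previous proof, and $Z_t>0$ by Theorem \ref{thm:exp}. Finally, the matrices $[A_i,A_j]$ are anti-Hermitian and not all zero. Hence $\lambda_2<0$ by Theorem \ref{thm:fbm}(iii).
\end{proof}

\section*{Conclusions and further directions}

The threshold $H=1/4$ is the first of a sequence of thresholds $1/(2k)$. At the level of chaos kernels, each of them can be crossed at the price of one deterministic counterterm. The resulting series has infinite radius of convergence for every $H>0$.

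Our results concern the signature and linear equations. For nonlinear vector fields the counterterms become differential operators, the first of which is a backward heat operator along the brackets. We do not know for which test functions the renormalised Kolmogorov equation then makes sense. It is also natural to ask whether counterterms of this kind can treat the variance blowup of the stochastic PDEs in \cite{Hai}.

The constant in Proposition \ref{prop:key} diverges as $H\downarrow0$. In that log-correlated limit an arc over a single node becomes divergent, so the matrices $A_i$ themselves would have to be renormalised. This case remains open.

\appendix

\section{Agreement with \cite{CF} at level $4$}\label{app}

Write $\mathrm B=\mathrm B(2H,2H)$ for the Beta function. Two connected diagrams contribute to $\Sigma_2$. The first is one arc with $F_1$ in its gap, and the second is the crossing of two arcs. Hence
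\[
\Sigma_2=\frac{H(2H-1)}2\sum_{i,j}e_ie_je_je_i+H^2(2H-1)^2\,I\sum_{i,j}e_ie_je_ie_j,
\]
where
\[
I=\int_{0<x<y<1}y^{2H-2}(1-x)^{2H-2}\,\dif x\,\dif y.
\]
For $H>1/2$, integrating in $y$ gives $(2H-1)^2I=1-(4H-1)\mathrm B$. By analyticity this holds for all $H>0$. Formula \eqref{eq:ML} now yields
\[
F^{1122}_{01}=\frac H4\mathrm B,\qquad F^{1221}_{01}=\frac{2H-1}{8(4H-1)},\qquad F^{1212}_{01}=\frac H{4(4H-1)}-\frac H4\mathrm B.
\]
These are the three values computed in the appendix of \cite{CF}.

By the shuffle identity, the value that $F_{01}$ assigns to the square of the L\'evy area $\frac12(S^{12}-S^{21})$ is
\[
2F^{1122}_{01}-2F^{1221}_{01}=\frac{\Gamma(1+2H)^2}{2\,\Gamma(1+4H)}+\frac{1-2H}{4(4H-1)}.
\]
The first term is at most $1/2$ by log-convexity. The second is less than $-1/2$ when $1/6<H<1/4$. In that range $F$ is therefore not the expected signature of any process.

\begin{thebibliography}{99}\small
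\bibitem{BC} F. Baudoin and L. Coutin. Operators associated with a stochastic differential equation driven by fractional Brownian motions. \emph{Stochastic Process. Appl.} 117, 2007.
\bibitem{BGT} M. Beccaria, S. Giombi and A. A. Tseytlin. Wilson loop in general representation and RG flow in 1D defect QFT. \emph{J. Phys. A} 55, 2022.
\bibitem{BCFP} Y. Bruned, I. Chevyrev, P. K. Friz and R. Prei\ss. A rough path perspective on renormalization. \emph{J. Funct. Anal.} 277, 2019.
\bibitem{CF} T. Cass and E. Ferrucci. On the Wiener chaos expansion of the signature of a Gaussian process. \emph{Probab. Theory Related Fields}, 2024. arXiv:2207.08422.
\bibitem{ChF} I. Chevyrev and E. Ferrucci. Locality of rough path lifts. arXiv:2606.21049, 2026.
\bibitem{CL} I. Chevyrev and T. Lyons. Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.} 44, 2016.
\bibitem{CQ} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122, 2002.
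\bibitem{Dys} F. J. Dyson. The $S$ matrix in quantum electrodynamics. \emph{Phys. Rev.} 75, 1949.
\bibitem{Faw} T. Fawcett. \emph{Problems in stochastic analysis: connections between rough paths and non-commutative harmonic analysis}. DPhil thesis, University of Oxford.
\bibitem{Fri} U. Frisch. Wave propagation in random media. In \emph{Probabilistic Methods in Applied Mathematics}, vol.~1. Academic Press, 1968.
\bibitem{FV} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{HP} P. P. Hager and L. Pelizzari. Expected signatures via partial integration, coordinate change and symmetrization. arXiv:2607.29534, 2026.
\bibitem{Hai} M. Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868, 2024.
\bibitem{HLV} B. Hinrichs, J. Lampart and J. Valent\'in Mart\'in. Ultraviolet renormalization of spin boson models I. Normal and 2-nilpotent interactions. Preprint, 2025.
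\bibitem{Hub} F. Huber. Weak and strong discretization errors for signatures of Gaussian processes, and optimal estimation of expected signatures under weak dependence. arXiv:2611.08588, 2026.
\bibitem{JKN} J. Jacod, E. Kowalski and A. Nikeghbali. Mod-Gaussian convergence: new limit theorems in probability and number theory. \emph{Forum Math.} 23, 2011.
\bibitem{JNO} P. Jorgensen, K.-H. Neeb and G. \'Olafsson. Reflection negative kernels and fractional Brownian motion. arXiv:1805.02593, 2018.
\bibitem{Lam} J. Lampart. Hamiltonians for polaron models with subcritical ultraviolet singularities. \emph{Ann. Henri Poincar\'e} 24, 2023.
\bibitem{MY} N. Marie and K. Yeats. A chord diagram expansion coming from some Dyson--Schwinger equations. \emph{Commun. Number Theory Phys.} 7, 2013.
\bibitem{NT} D. Nualart and S. Tindel. A construction of the rough path above fractional Brownian motion using Volterra's representation. \emph{Ann. Probab.} 39, 2011.
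\bibitem{Riv} V. Rivasseau. \emph{From Perturbative to Constructive Renormalization}. Princeton University Press, 1991.
\bibitem{Unt} J. Unterberger. A central limit theorem for the rescaled L\'evy area of two-dimensional fractional Brownian motion with Hurst index $H<1/4$. Preprint, 2008.
\bibitem{Xu} X. Xu. Stationary causal enhancements of fractional Brownian motion at small Hurst indices. arXiv:2611.24951, 2026.
\end{thebibliography}

\end{document}
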